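\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Quasilinear waves on asymptotically de Sitter spaces]{An elementary proof of global existence for quasilinear waves on asymptotically de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hintz's theorem on small data global existence and exponential decay to constants for quasilinear wave equations on static asymptotically de Sitter spaces. The linear estimate has two parts. The classical energy inequality shows that spatial derivatives of high order decay, and an ordinary differential equation in time passes this decay on to all other derivatives. No pseudodifferential operators, geodesic flow or resonances are used. The proof works in Sobolev spaces of any real order $s>n/2+2$, in place of $s>n/2+7$.
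\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SecIntro}

Hintz \cite{Hintz} proved that small quasilinear waves near a static patch of an asymptotically de Sitter space exist globally and converge exponentially fast to constants. We reprove this result using integration by parts and ordinary differential equations.

The model case is the $n$-dimensional domain, $n\geq 2$,
\begin{equation}
\label{EqModel}
  \Omega=[0,\infty)_t\times\{Z\in\R^{n-1}\colon|Z|\leq 1+\delta\},\qquad g_\dS=dt^2-|dZ-Z\,dt|^2,
\end{equation}
where $\delta>0$. The cosmological horizon is $|Z|=1$, and both boundary hypersurfaces of $\Omega$ are spacelike. We write $\nabla$ and $\Delta$ for the Euclidean gradient and Laplacian in $Z$. With the convention $\Box_g=\dv_g\grad_g$ (the overall sign is immaterial), the wave operator is
\begin{equation}
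\label{EqL}
  L:=\Box_{g_\dS}=T^2+(n-1)T-\Delta,\qquad T=\pa_t+Z\cdot\nabla.
\end{equation}
By a \emph{forward function} we mean a smooth function on $\Omega$ which vanishes to infinite order at $t=0$. The equation to be solved is
\begin{equation}
\label{EqPDE}
  \Box_{g(u)}u=f+q(u,du).
\end{equation}
We first state a concrete case, corresponding to \cite[Theorem~1.1]{Hintz}.

\begin{thm}
\label{ThmSmooth}
  On the domain \eqref{EqModel}, let $g(u)$ be a metric whose coefficients are smooth functions of $(Z,u)$, with $g(0)=g_\dS$. Let $q$ be a real polynomial in $(u,\pa_tu,\nabla u)$ with coefficients smooth in $Z$, each monomial of which has degree at least two and contains a derivative of $u$. Let $0<\alpha<1$, and let $f$ be a real forward function such that $e^{\alpha t}f$ lies in $H^\infty(\Omega)$ and is sufficiently small in $H^{n/2+2}(\Omega)$. Then exactly one real forward function $u$ solves \eqref{EqPDE}, and $e^{\alpha t}(u-c)\in H^\infty(\Omega)$ for some $c\in\R$.
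\end{thm}

In the main theorem, $(\Omega,g_0)$ is any static asymptotically de Sitter domain, see \S\ref{SubsecGeometry}, and $g$ and $q$ may be nonlocal. Let $H^{\sigma,\alpha}$ be the space of restrictions to $\Omega$ of elements of $e^{-\alpha t}H^\sigma$ supported in $t\geq 0$; this is the space $H_{\mathrm b}^{\sigma,\alpha}(\Omega)^{\bullet,-}$ of \cite{Hintz}. Fix a smooth function $\chi(t)$ which is $0$ for $t\leq 1$ and $1$ for $t\geq 2$, and put
\[
  \cX^{\sigma,\alpha}=\C\chi\oplus H^{\sigma,\alpha}.
\]
Metrics are real, and we measure them in the space $\cA^\sigma$ of functions whose $H^\sigma$ norms on time slabs of unit length are bounded.

\begin{thm}
\label{ThmMain}
  Let $s>n/2+2$ and $0<\alpha<1$. There are $\eps,C_L>0$ with the following property. Suppose that $\|g(0)-g_0\|_{\cA^s}<\eps$ and $q(0,0)=0$, and that for $\sigma=s-1$ and $\sigma=s$:
  \begin{enumerate}
    \item the map $g\colon\cX^{\sigma,\alpha}\to\cA^\sigma$ is Lipschitz near $0$;
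    \item for $u,v\in\cX^{\sigma,\alpha}$ of norm at most $R$,
    \[
      \|q(u,du)-q(v,dv)\|_{H^{\sigma-1,\alpha}}\leq L_q(R)\|u-v\|_{\cX^{\sigma,\alpha}},
    \]
    where $L_q$ is continuous and non-decreasing, and $L_q(0)<C_L$.
  \end{enumerate}
  Then for each small $R>0$ there is $C_f>0$ such that, whenever $\|f\|_{H^{s-1,\alpha}}\leq C_f$, equation \eqref{EqPDE} has exactly one solution with $\|u\|_{\cX^{s,\alpha}}\leq R$. The solutions $u,u'$ for two such forcing terms $f,f'$ satisfy
  \[
    \|u-u'\|_{\cX^{s-1,\alpha}}\leq C\|f-f'\|_{H^{s-2,\alpha}}.
  \]
  The same holds in the corresponding spaces of real-valued functions.
\end{thm}

This contains the main theorem of \cite{Hintz}, namely Theorem~1.2, restated there as Theorem~8.5. (The normalizations of $g(0)$ and $q(0,0)$ are implicit in those statements and are used in their proof; see also \cite[Remark~8.6]{Hintz}.) That theorem assumes $s>n/2+7$, and that $g$ takes values in the smaller space $\CI+H^{\sigma,\alpha}_{\mathrm b}$. Here $g(u)$ need not converge as $t\to\infty$. We do not revisit the other results of \cite{Hintz}, such as the microlocal theorems or the Klein--Gordon and backward problems.

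The proof in \cite{Hintz} extends the semilinear work of Hintz and Vasy \cite{HVSemi}. It constructs a calculus of b-pseudodifferential operators with Sobolev coefficients, and proves in this calculus elliptic regularity, sharp G\aa rding inequalities, and propagation of singularities, including at radial points. Decay then comes from a contour deformation, which relies on Vasy's results on the meromorphic continuation of the resolvent and the location of its poles \cite{VasyKdS,VasydS}. The later treatment in \cite{HVQuasi} covers black hole spacetimes as well, and adds tame estimates and a Nash--Moser iteration to this machinery. On Schwarzschild--de Sitter space, Mavrogiannis \cite{Mavrogiannis} gave a physical space proof of global existence. It builds on separately established Morawetz and commutator estimates, and yields some positive decay rate while allowing the top order energy to grow. Theorem~\ref{ThmMain} requires every rate $\alpha<1$ at the top order.

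Several ideas used below have precedents. That commutation improves energy estimates at a horizon is the red-shift argument of Dafermos and Rodnianski \cite{DR}, which Warnick \cite{Warnick} applied to quasinormal modes. Up to a first order term, $L$ is the flat wave operator in similarity coordinates, where the damping of high spatial derivatives is well known from work on self-similar blowup; see Ostermann \cite{Ostermann} and Donninger and Moscatelli \cite{DM}. Our Lemma~\ref{LemmaDescent} is a time-dependent counterpart of the computation of de Sitter quasinormal modes by Taylor expansion in Hintz and Xie \cite{HX}; see also \cite{VasydS,Joykutty}. Pairing a top order estimate for the perturbed metric with a lower order estimate for the exact one is the strategy of Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}. The final iteration is that of \cite{Hintz}. Our contribution is the direct proof in \S\ref{SecLinear} of the linear theorem on which this iteration rests.

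\subsection{Idea of the proof and outline of the paper}

Since $\nabla T=(T+1)\nabla$, we have
\begin{equation}
\label{EqShift}
  \nabla^jL=\bigl((T+j)(T+j+n-1)-\Delta\bigr)\nabla^j=e^{-jt}Le^{jt}\nabla^j.
\end{equation}
We use this identity twice. First, the energy inequality bounds solutions of $Lw=0$ in $e^{\lambda t}H^1$ for any $\lambda>\max(0,(n-3)/2)$. Applied to $w=e^{kt}\nabla^ku$ with $k\geq(n-1)/2$, it shows that $\nabla^ku$ decays like $e^{-\alpha t}$. Second, every term of \eqref{EqShift} containing $Z\cdot\nabla$ or $\Delta$ involves $\nabla^{j+1}u$. Once $\nabla^{j+1}u$ is controlled, what remains is an ordinary differential equation in $t$ for $\nabla^ju$, with homogeneous solutions $e^{-jt}$ and $e^{-(j+n-1)t}$. So we can descend from $j=k-1$ to $j=0$. The only homogeneous solution met on the way which decays more slowly than $e^{-\alpha t}$ is the constant. Neither step loses derivatives, so small perturbations of the metric can be absorbed.

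We describe the domains and function spaces in \S\ref{SecSetting}, solve the linear problem in \S\ref{SecLinear}, and prove the two theorems in \S\ref{SecNonlinear}. The only results we quote are standard properties of Sobolev spaces and the solvability, on compact sets, of linear hyperbolic equations with smooth coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric setting and function spaces}
\label{SecSetting}

\subsection{Static asymptotically de Sitter domains}
\label{SubsecGeometry}

Let $\Omega$ be a closed domain with corners in a smooth manifold with a smooth metric $g_0$ of signature $(1,n-1)$. We assume:
\begin{enumerate}
  \item[(G1)] There is a smooth proper function $t\colon\Omega\to[0,\infty)$ with timelike differential. The boundary of $\Omega$ consists of $H_1=\{t=0\}$ and a hypersurface $H_2$ transversal to $H_1$. The outward conormal of $H_2$ is timelike and lies in the same cone as $dt$.
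  \item[(G2)] For some $t_e$, the \emph{end} $\Omega\cap\{t\geq t_e\}$ is a product $[t_e,\infty)_t\times K_Z$. Here $K\subset\R^{n-1}$ is a compact connected smooth domain whose outward unit normal $\nu$ satisfies $Z\cdot\nu>1$. The coefficients of $g_0-g_\dS$ and all their derivatives tend to $0$ uniformly as $t\to\infty$.
\end{enumerate}

The model \eqref{EqModel} has these properties with $t_e=0$. So do the general domains of \cite{Hintz}, with the face at infinity removed and $t=-\log\tau$. Indeed, (G1) is part of their definition; see \cite[\S1 and \S7.2, (4)--(7)]{Hintz}. Their metric is $\tau^{-2}\hat g$, where $\hat g$ is smooth and Lorentzian near a point $p$ of the boundary $\tau=0$, and $d\tau$ has unit length at $p$. Choose coordinates $(\tau,y)$ centered at $p$ in which $\hat g(p)=d\tau^2-|dy|^2$. The domain is compact in the blow-up of $p$, where $\tau$ and $Z=y/\tau$ are coordinates. As $dy/\tau=dZ-Z\,dt$, the coefficients of $g_0-g_\dS$ lie in $\tau\CI$, with smoothness meant in $(\tau,Z)$.

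Let $K$ be the face $\tau=0$ of the domain. The dual metric there is $T\otimes T-\sum_i\pa_{Z_i}\otimes\pa_{Z_i}$, so the condition on the conormal of $H_2$, which is assumed up to $\tau=0$, reads $Z\cdot\nu>1$. In particular $K$ is star-shaped. Finally, $H_2$ is transversal to $\tau=0$, so near $\tau=0$ it is tangent to a smooth vector field $\pa_\tau+W\cdot\nabla$. The flow of this field makes the domain a product. It changes $Z$, and hence the metric, only by terms in $\tau\CI$. This proves (G2).

\subsection{Sobolev spaces and products}

Fix a finite family $\pa$ of smooth real vector fields which span the tangent spaces of $\Omega$, and which on the end reduce to $\pa_t$, the $\pa_{Z_i}$, and zero. The arrays of all $j$-fold derivatives are denoted by $\pa^jv$ and $\nabla^jv$, and carry the Euclidean norm. We integrate with respect to a smooth positive density equal to $dt\,dZ$ on the end. For integers $k\geq 0$, put
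\[
  \|v\|_{k,\beta}^2=\sum_{j\leq k}\int_{\Omega_N}e^{2\beta t}|\pa^jv|^2,\qquad\Omega_N=\Omega\cap\{t\leq N\}.
\]
Here $N$ is a large integer, and \emph{all constants in estimates for these norms are independent of $N$}. The truncation makes the norms of smooth functions finite, which justifies absorbing terms.

Choose $\psi\in\CI_c(\R)$ with $\sum_{i\in\Z}\psi(t-i)=1$. For real $\sigma\geq 0$, we have
\[
  \|v\|_{H^{\sigma,\beta}}^2\simeq\sum_ie^{2\beta i}\|\psi(t-i)v\|_{H^{\sigma,0}}^2,\qquad\|a\|_{\cA^\sigma}:=\sup_i\|\psi(t-i)a\|_{H^\sigma(\Omega)},
\]
where no support condition is imposed on $a$. We take the norms to be increasing in $\sigma$. Smooth functions of $(\tau,Z)$ have bounded derivatives in $(t,Z)$. Thus the coefficient space $\CI+H_{\mathrm b}^{\sigma,\alpha}$ of \cite{Hintz} maps continuously into $\cA^\sigma$, as does $\cX^{\sigma,\alpha}$.

We use the following standard facts. By localization and reflection across $H_2$ they reduce to statements on $\R^n$ or a half space, for which see \cite[Appendix~B]{Hormander3}, \cite[\S2.10]{Triebel} and \cite[Theorem~8.3.1]{HormanderNL}. The constants are uniform because the end is translation invariant.
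\begin{itemize}
  \item Forward functions with compact support are dense in $H^{\sigma,\beta}$. For integer $k$, a forward function lies in $H^{k,\beta}$ precisely when $\sup_N\|v\|_{k,\beta}$ is finite, and this is an equivalent norm. Approximating each $\psi(t-i)a$ separately shows that the smooth elements of $\cA^\sigma$ are dense in it.
  \item The spaces $H^{\sigma,\beta}$, $\sigma\geq 0$, form a complex interpolation scale. Hence so do the spaces $\cX^{\sigma,\alpha}$. The map $\pa\colon\cX^{\sigma+1,\alpha}\to H^{\sigma,\alpha}$ is bounded.
  \item For $\sigma>n/2$, $\cA^\sigma$ is a Banach algebra of bounded continuous functions. If $0\leq\sigma\leq\min(\sigma_1,\sigma_2)$ and $\sigma_1+\sigma_2-\sigma>n/2$, then
  \begin{equation}
  \label{EqProduct}
    \|av\|_{H^{\sigma,\beta}}\leq C\|a\|_{\cA^{\sigma_1}}\|v\|_{H^{\sigma_2,\beta}}.
  \end{equation}
  For integer orders, summing over unit slabs gives the same bound for the truncated norms.
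\end{itemize}

We abbreviate $\sum h^{ij}\pa_i\pa_j$ to $h\pa^2$ and $\sum b^i\pa_i$ to $b\pa$. All such coefficients are real, so in linear estimates we may assume that functions are real.

\begin{lemma}
\label{LemmaComm}
  Let $m>n/2+1$, $1\leq k\leq m$ and $0\leq j\leq k$ be integers. If $E=h\pa^2+b\pa$ has coefficients of $\cA^m$ norm at most $\eta$, then
  \[
    \|Eu\|_{k-1,\beta}+\|[E,\pa^j]u\|_{0,\beta}\leq C_\beta\,\eta\,\|\pa u\|_{k,\beta}.
  \]
\end{lemma}
\begin{proof}
  Up to bounded factors, each term to be estimated has the form $\pa^ia\cdot\pa^l(\pa u)$, where $a$ is a coefficient of $E$, $i,l\leq k$, and $i+l\leq k+1$. Apply \eqref{EqProduct} with $\sigma=0$, $\sigma_1=m-i$ and $\sigma_2=k-l$, noting that $\sigma_1+\sigma_2\geq m-1>n/2$.
\end{proof}

\begin{lemma}
\label{LemmaCoeff}
  Let $\sigma>n/2+1$. For $g$ near $g_0$ in $\cA^\sigma$, we have $\Box_g=\Box_{g_0}+h\pa^2+b\pa$, where $(h,b)\in\cA^\sigma\times\cA^{\sigma-1}$ is a Lipschitz function of $g$ which vanishes at $g_0$.
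\end{lemma}
\begin{proof}
  Cover $\Omega$ by the end and finitely many other charts. In each of them, the coefficients of $\Box_g$ are the $g^{\mu\nu}$ in second order, and polynomials in $g^{\mu\nu}$ and $\pa g_{\mu\nu}$ in first order. Invert $g$ by a Neumann series, and use that $\cA^\sigma$ and $\cA^{\sigma-1}$ are Banach algebras.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global solvability of linear wave equations with non-smooth coefficients}
\label{SecLinear}

Throughout this section, $0<\alpha<1$ and
\[
  P=\Box_{g_0}+h\pa^2.
\]
We need one fact about ordinary differential equations. If $v$ is a forward function supported in the end, then
\begin{equation}
\label{EqODE}
  (\mu-\beta)\|v\|_{0,\beta}\leq\|(\pa_t+\mu)v\|_{0,\beta}\qquad\text{for }\mu>\beta.
\end{equation}
This is Young's inequality, since $e^{\beta t}v$ is the convolution in $t$ of $e^{\beta t}(\pa_t+\mu)v$ with $e^{-(\mu-\beta)t}1_{t>0}$.

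\subsection{Energy estimates}

The following is the classical energy inequality. Its second part identifies weights which are admissible at late times.

\begin{lemma}
\label{LemmaEnergy}
  Suppose $h$ is $C^1$ and $|h|+|\pa h|\leq\eps$. Consider the estimate
  \begin{equation}
  \label{EqEnergy}
    \lambda\|\pa v\|_{0,-\lambda}+\lambda^2\|v\|_{0,-\lambda}\leq C\|Pv\|_{0,-\lambda}\qquad\text{for all }\lambda\geq\lambda_0.
  \end{equation}
  \begin{enumerate}
    \item There are $\lambda_0,\eps,C>0$ such that \eqref{EqEnergy} holds for all forward functions $v$.
    \item Given $\lambda_0>\max(0,(n-3)/2)$, there are $t_0\geq t_e$ and $\eps,C>0$ such that \eqref{EqEnergy} holds for all forward functions supported in $t\geq t_0$. For the model \eqref{EqModel}, one can take $t_0=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The second order coefficients of $P$ define a dual metric $G$. The corresponding metric $g$ is within $C\eps$ of $g_0$ in $C^1$, and $|Pv-\Box_gv|\leq C\eps|\pa v|$. By (G1) and (G2), for small $\eps$ both $dt$ and the outward conormal of $H_2$ are uniformly timelike for $G$, and they lie in the same cone. Put
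  \[
    V=\grad_gt,\qquad J=(Vv)\grad_gv-\tfrac12G(dv,dv)V,\qquad\mathcal E=dt(J).
  \]
  The positivity of the energy-momentum tensor gives $\mathcal E\geq c|\pa v|^2$, and shows that the outward flux of $J$ through $H_2$ and $t=N$ is nonnegative. On $H_1$ we have $J=0$. Moreover,
  \[
    \dv_gJ=(Vv)\Box_gv+Q,
  \]
  where $Q$ is a quadratic form in $dv$ whose coefficients are bounded and depend continuously on $g$ and $\pa g$. The divergence theorem for $e^{-2\lambda t}J$ therefore gives
  \begin{equation}
  \label{EqDiv}
    \int_{\Omega_N}e^{-2\lambda t}(2\lambda\mathcal E-Q)\,|dg|\leq\int_{\Omega_N}e^{-2\lambda t}(Vv)\Box_gv\,|dg|.
  \end{equation}

  We claim that $2\lambda_0\mathcal E-Q\geq c|\pa v|^2$. In case (1), this holds for large $\lambda_0$. For case (2), take first $g=g_\dS$. Then $V=T$, $\mathcal E=\frac12((Tv)^2+|\nabla v|^2)$, and $J=\mathcal ET-(Tv)\nabla v\cdot\nabla$. Using $\dv T=n-1$ and $\nabla T=(T+1)\nabla$, we find
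  \[
    \dv J=(Tv)(T^2v-\Delta v)+(n-1)\mathcal E-|\nabla v|^2,
  \]
  and hence, by \eqref{EqL},
  \[
    2\lambda_0\mathcal E-Q=\Bigl(\lambda_0+\frac{n-1}2\Bigr)(Tv)^2+\Bigl(\lambda_0-\frac{n-3}2\Bigr)|\nabla v|^2.
  \]
  This form is positive definite. It remains so for metrics which are $C^1$ close to $g_\dS$, and thus for $g$ on $t\geq t_0$ if $t_0$ is large and $\eps$ is small. The claim follows.

  Consequently $2\lambda\mathcal E-Q\geq c'\lambda|\pa v|^2$ for all $\lambda\geq\lambda_0$, and \eqref{EqDiv} yields
  \[
    \lambda\|\pa v\|_{0,-\lambda}\leq C\|Pv\|_{0,-\lambda}+C\eps\|\pa v\|_{0,-\lambda}.
  \]
  We absorb the last term. It remains to see that $\lambda\|v\|_{0,-\lambda}\leq C\|\pa v\|_{0,-\lambda}$. In case (2), this is \eqref{EqODE} with $\mu=0$. In case (1), it follows for large $\lambda$ from the divergence theorem for $e^{-2\lambda t}v^2V$, whose outward flux is also nonnegative.
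\end{proof}

\begin{cor}
\label{CorLocal}
  Let $h$ be as in Lemma~\ref{LemmaEnergy}(1).
  \begin{enumerate}
    \item If $v$ lies locally in $H^{2,0}$ and $|Pv|\leq C(|v|+|\pa v|)$ on $\Omega_N$, then $v=0$ on $\Omega_N$.
    \item If $h$ and $b$ are smooth and $f$ is a forward function, then $(P+b\pa)u=f$ for a unique forward function $u$.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (1), extend \eqref{EqEnergy} to $v$ by density and let $\lambda\to\infty$. For (2), we quote \cite[Theorem~23.2.4]{Hormander3}: if a second order operator with smooth coefficients is strictly hyperbolic with respect to the level sets of $t$, and $f\in H^r_{\mathrm{loc}}$ is supported in $t\geq 0$, then on any relatively compact open set the equation has an $H^{r+1}$ solution supported in $t\geq 0$. Extend $h,b,f$ to a neighborhood of $\Omega_N$ and apply this for all large $r$ and $N$. By (1), the resulting solutions agree on their common domains in $\Omega$.
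\end{proof}

\subsection{Descent from the highest spatial derivatives}

The next lemma is where the restriction $\alpha<1$ is essential.

\begin{lemma}
\label{LemmaDescent}
  Let $k\geq 1$ be an integer. For forward functions $u$ supported in the end,
  \[
    \|\pa u\|_{k,\alpha}\leq C\bigl(\|Lu\|_{k-1,\alpha}+\|\nabla^ku\|_{1,\alpha}\bigr).
  \]
\end{lemma}
\begin{proof}
  Put $U_0=\|\pa u\|_{k,\alpha}$, and $U_j=\|\nabla^ju\|_{k+1-j,\alpha}$ for $1\leq j\leq k$. It suffices to show that
  \begin{equation}
  \label{EqStep}
    U_j\leq C\bigl(\|Lu\|_{k-1,\alpha}+U_{j+1}\bigr),\qquad 0\leq j<k.
  \end{equation}
  Let $v=\nabla^ju$. Every derivative of $v$ which occurs in $U_j$ and contains a $\nabla$ also occurs in $U_{j+1}$. So we only need to bound $\pa_t^iv$ for $i\leq k+1-j$, omitting $i=0$ when $j=0$. By \eqref{EqShift},
  \[
    (\pa_t+j+n-1)(\pa_t+j)v=\nabla^jLu+\Delta v-(2\pa_t+Z\cdot\nabla+2j+n-1)\,Z\cdot\nabla v.
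  \]
  The $\|\cdot\|_{k-1-j,\alpha}$ norm of the right hand side is bounded by the right hand side of \eqref{EqStep}. Differentiate in $t$ and apply \eqref{EqODE} with $\mu=j+n-1>\alpha$. Together with the equation itself, this bounds $\|\pa_t^i(\pa_t+j)v\|_{0,\alpha}$ for $i\leq k-j$. If $j=0$, we are done. If $j\geq 1$, apply \eqref{EqODE} once more, with $\mu=j>\alpha$.
\end{proof}

\subsection{The a priori estimate and invertibility}

\begin{prop}
\label{PropApriori}
  Let $m>n/2+1$ and $(n-1)/2\leq k\leq m$ be integers. There are $\eps,C>0$ such that, if $h$ is smooth with $\|h\|_{\cA^m}<\eps$, then every forward function $u$ with $Pu\in H^{k,\alpha}$ lies in $\cX^{k+1,\alpha}$ and satisfies
  \[
    \|u\|_{\cX^{k+1,\alpha}}\leq C\|Pu\|_{H^{k,\alpha}}.
  \]
\end{prop}
\begin{proof}
  By Sobolev embedding, $|h|+|\pa h|\leq C\eps$, so Lemma~\ref{LemmaEnergy} applies.

  \textbf{Step 1. Late times.} Suppose that $u$ is supported in $t\geq t_0$, and write $P=L+E$ there. By (G2), the $\cA^m$ norm $\eta$ of the coefficients of $E$ in this region is as small as we wish if $t_0$ is large and $\eps$ is small. By \eqref{EqShift}, $L$ commutes with $e^{kt}\nabla^k$, so
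  \[
    P(e^{kt}\nabla^ku)=e^{kt}\bigl(\nabla^kPu+[E,\nabla^k]u+(e^{-kt}Ee^{kt}-E)\nabla^ku\bigr).
  \]
  The operator $e^{-kt}Ee^{kt}-E$ has order one and coefficients of size $O(\eta)$. Since $k-\alpha>\max(0,(n-3)/2)$, Lemma~\ref{LemmaEnergy}(2) with $\lambda=k-\alpha$ and Lemma~\ref{LemmaComm} give
  \[
    \|\nabla^ku\|_{1,\alpha}\leq C\|Pu\|_{k,\alpha}+C\eta\|\pa u\|_{k,\alpha}.
  \]
  By Lemma~\ref{LemmaComm}, the same bound holds for $\|Lu\|_{k-1,\alpha}=\|Pu-Eu\|_{k-1,\alpha}$. The constants do not grow when $t_0$ is increased or $\eps$ is decreased. Insert both bounds into Lemma~\ref{LemmaDescent}, and fix $t_0$ and $\eps$ so that the terms containing $\eta$ can be absorbed. We obtain
  \begin{equation}
  \label{EqLate}
    \|\pa u\|_{k,\alpha}\leq C\|Pu\|_{k,\alpha}.
  \end{equation}

  \textbf{Step 2. Bounded times.} For general $u$, apply Lemma~\ref{LemmaEnergy}(1) to $\pa^ju$ for $j\leq k$. The operators $[\Box_{g_0},\pa^j]$ have order at most $k+1$ and bounded coefficients. With Lemma~\ref{LemmaComm} we get, for large $\lambda$,
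  \[
    \lambda\|u\|_{k+1,-\lambda}\leq C\|Pu\|_{k,-\lambda}+(C+C_\lambda\eps)\|u\|_{k+1,-\lambda},
  \]
  where $C$ is independent of $\lambda$. Choosing first $\lambda$ and then $\eps$, we conclude that $\|u\|_{k+1,-\lambda}\leq C\|Pu\|_{k,\alpha}$. Let $\theta=\chi(t-t_0)$. All weights are equivalent on bounded time intervals, so by \eqref{EqProduct},
  \[
    \|(1-\theta)u\|_{k+1,\alpha}+\|[P,\theta]u\|_{k,\alpha}\leq C\|Pu\|_{k,\alpha}.
  \]
  Now apply \eqref{EqLate} to $v=\theta u$, and let $N\to\infty$. This gives
  \[
    \|u-v\|_{H^{k+1,\alpha}}+\|\pa v\|_{H^{k,\alpha}}\leq C\|Pu\|_{H^{k,\alpha}}.
  \]

  \textbf{Step 3. The constant.} As $\alpha>0$ and $k\geq 1$, the integral $c(Z)=\int_{t_0}^\infty\pa_tv\,dt$ converges in $H^1(K)$, and $v-c=-\int_t^\infty\pa_tv$ on the end. By Young's inequality, $v-c$ and $\nabla(v-c)$ lie in $e^{-\alpha t}L^2$ there. Their norms, and that of $c$, are at most $C\|\pa v\|_{H^{k,\alpha}}$. Since $\nabla v\in e^{-\alpha t}L^2$ too, we must have $\nabla c=0$. Thus $c$ is constant, and
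  \[
    |c|+\|v-c\chi\|_{H^{k+1,\alpha}}\leq C\|\pa v\|_{H^{k,\alpha}}.\qedhere
  \]
\end{proof}

The proposition allows $k=m$, in which case the solution has one derivative more than $h$. This lets us reach non-integer orders by interpolation.

\begin{thm}
\label{ThmLinear}
  Let $s>n/2+2$. There are $\eps,C_S>0$ such that, if $\|g-g_0\|_{\cA^s}<\eps$, then
  \[
    \Box_g\colon\{u\in\cX^{\sigma,\alpha}\colon\Box_gu\in H^{\sigma-1,\alpha}\}\to H^{\sigma-1,\alpha},\qquad\sigma\in\{s-1,s\},
  \]
  is bijective, and its inverse $S_g\colon H^{\sigma-1,\alpha}\to\cX^{\sigma,\alpha}$ has norm at most $C_S$.
\end{thm}
\begin{proof}
  Write $\Box_g=P+b\pa$ by Lemma~\ref{LemmaCoeff}, so that $\|h\|_{\cA^s}+\|b\|_{\cA^{s-1}}\leq C\eps$. Let $m=\lfloor s\rfloor$. Then $m>n/2+1$, and since $m$ is an integer, $m-2\geq(n-1)/2$. So Proposition~\ref{PropApriori} is available for $k=m-2$ and $k=m$.

  For either $k$, let $f\in H^{k,\alpha}$. Choose forward functions $f_i\to f$ in $H^{k,\alpha}$, and smooth $h_i\to h$ in $\cA^m$. Corollary~\ref{CorLocal}(2) provides solutions of $(\Box_{g_0}+h_i\pa^2)u_i=f_i$, and they are bounded in $\cX^{k+1,\alpha}$ by Proposition~\ref{PropApriori}. Hence $Pu_i=f_i+(h-h_i)\pa^2u_i\to f$ in $H^{0,\alpha}$. A weak limit $u$ of a subsequence satisfies $Pu=f$ and $\|u\|_{\cX^{k+1,\alpha}}\leq C\|f\|_{H^{k,\alpha}}$.

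  By Corollary~\ref{CorLocal}(1), both $P$ and $\Box_g$ are injective on $\cX^{2,\alpha}$. So $S\colon f\mapsto u$ is linear and is the same operator for both values of $k$. By interpolation, $S\colon H^{\sigma-1,\alpha}\to\cX^{\sigma,\alpha}$ is bounded, uniformly in $g$, for $m-1\leq\sigma\leq m+1$. This range includes $s-1$ and $s$. For these two orders, \eqref{EqProduct} shows that $b\pa S$ has norm at most $C\eps$ on $H^{\sigma-1,\alpha}$. Thus $S_g=S(I+b\pa S)^{-1}$ is the required inverse if $\eps$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasilinear wave equations}
\label{SecNonlinear}

\subsection{Existence, uniqueness and stability}

As in \cite[\S8.2]{Hintz}, we prove boundedness at order $s$ and contraction at order $s-1$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
  Take $\eps$ and $C_S$ from Theorem~\ref{ThmLinear}, with $\eps$ so small that Lemma~\ref{LemmaCoeff} also applies for $\sigma=s-1$. Put $C_L=C_S^{-1}$. Let $B_R$ be the closed ball of radius $R$ in $\cX^{s,\alpha}$. It is weakly compact, and hence complete for the metric of $\cX^{s-1,\alpha}$. For small $R$, we have $L_q(R)<C_L$, and $\|g(u)-g_0\|_{\cA^s}<\eps$ for $u\in B_R$. Put $C_f=R(C_L-L_q(R))$ and
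  \[
    \Phi_f(u)=S_{g(u)}\bigl(f+q(u,du)\bigr).
  \]
  If $\|f\|_{H^{s-1,\alpha}}\leq C_f$, then $\Phi_f$ maps $B_R$ to itself, because $C_S(C_f+L_q(R)R)=R$. Its fixed points are exactly the solutions of \eqref{EqPDE} in $B_R$.

  For two such forcing terms and $u,u'\in B_R$, the functions $w=\Phi_f(u)$ and $w'=\Phi_{f'}(u')$ satisfy
  \[
    \Box_{g(u)}(w-w')=f-f'+q(u,du)-q(u',du')+(\Box_{g(u')}-\Box_{g(u)})w'.
  \]
  By Lemma~\ref{LemmaCoeff} and \eqref{EqProduct}, the last term has $H^{s-2,\alpha}$ norm at most $CR\|u-u'\|_{\cX^{s-1,\alpha}}$. Theorem~\ref{ThmLinear} with $\sigma=s-1$ now gives
  \[
    \|w-w'\|_{\cX^{s-1,\alpha}}\leq C_S\|f-f'\|_{H^{s-2,\alpha}}+C_S\bigl(L_q(R)+CR\bigr)\|u-u'\|_{\cX^{s-1,\alpha}}.
  \]
  For small $R$, we have $C_S(L_q(R)+CR)<1$. Taking $f=f'$ shows that $\Phi_f$ is a contraction, which proves existence and uniqueness. Taking $u$ and $u'$ to be the fixed points of $\Phi_f$ and $\Phi_{f'}$ proves the stability estimate. Since $S_g$ preserves real functions, the argument also applies in the real spaces.
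\end{proof}

\subsection{Higher regularity}

The main theorem is now proved. For Theorem~\ref{ThmSmooth} we must also show that a single smallness condition gives regularity of all orders. The reason is that commuting with $\nabla^k$ produces $O(k)$ top order errors, while \eqref{EqEnergy} gains a factor $\lambda\simeq k$.

\begin{proof}[Proof of Theorem~\ref{ThmSmooth}]
  Let $s$ be the least integer greater than $n/2+2$, so that $s-1\leq n/2+2$. By the chain rule and the product estimates, $g$ and $q$ satisfy the hypotheses of Theorem~\ref{ThmMain} in the real spaces, with $L_q(0)=0$. The iterates $u_0=0$, $u_{i+1}=\Phi_f(u_i)$ lie in $B_R$ and converge to the solution. They are forward functions by Corollary~\ref{CorLocal}. We show by induction on $k\geq s$ that they are bounded in $\cX^{k,\alpha}$. The solution then lies in all these spaces, by weak compactness.

  Write $v=u_i$ and $u=u_{i+1}$. Dividing the equation for $u$ by the coefficient of $\pa_t^2u$ brings it into the form
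  \begin{equation}
  \label{EqNormalized}
    Pu:=Lu+a(Z,v)\,\pa\nabla u=F:=\kappa(Z,v)f+B(Z,v,\pa v)\cdot(\pa u,\pa v).
  \end{equation}
  Here $a,\kappa,B$ are smooth, and $a$ and $B$ vanish at $(v,\pa v)=0$. Hence $a(Z,v)$, its first derivatives, $B$, $\pa u$ and $\pa v$ are $O(R)$ pointwise.

  Assume the bound in $\cX^{k,\alpha}$. Call a term \emph{lower order} if it is a bounded function times a non-empty product $\prod_l\pa^{j_l}w_l$ with $\sum_l j_l\leq k-2$, where each $w_l$ is a first or second derivative of $u$ or $v$, or a derivative of $f$ of order at most $k$. The $w_l$ are bounded in $H^{k-2,\alpha}$, and $k-2>n/2$. So by \eqref{EqProduct}, lower order terms are bounded in $H^{0,\alpha}$, uniformly in $i$. If $a^t$ denotes the coefficient of $\pa_t\nabla u$ in $a\,\pa\nabla u$, then \eqref{EqShift} gives
  \[
    e^{-kt}P(e^{kt}\nabla^ku)=\nabla^kF-[\nabla^k,a]\pa\nabla u+k\,a^t\cdot\nabla\nabla^ku.
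  \]
  By the Leibniz and chain rules, the only terms on the right which are not lower order are the last one, the $k$ terms of the commutator in which exactly one derivative falls on $a$, and the terms of $\nabla^kF$ in which all derivatives fall on a single $\pa u$ or $\pa v$. Their sum is at most
  \[
    CkR|\pa\nabla^ku|+CR|\pa\nabla^kv|,
  \]
  with $C$ independent of $k$. Apply Lemma~\ref{LemmaEnergy}(2) with $\lambda_0=s-\alpha$ and $\lambda=k-\alpha\geq k/2$, and divide by $k$. For $M_i=\|\pa\nabla^ku_i\|_{0,\alpha}$ we obtain
  \[
    M_{i+1}\leq CR(M_{i+1}+M_i)+C_k,
  \]
  where $C$ is still independent of $k$. If $R$ was chosen with $CR\leq 1/3$, it follows that $M_i\leq 3C_k$ for all $i$ and $N$.

  The remaining derivatives of order $k+1$ are $\pa_t^j\nabla^{k+1-j}u$ with $j\geq 2$. Applying $\pa_t^{j-2}\nabla^{k+1-j}$ to \eqref{EqNormalized} expresses each of them through lower order terms and derivatives of $u$ of order $k+1$ with fewer than $j$ factors $\pa_t$, with bounded coefficients. They are therefore bounded as well, which completes the induction.

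  Finally, let $u$ be the solution just constructed and $u'$ any real forward solution. Subtracting the equations gives $|\Box_{g(u)}(u-u')|\leq C_N(|u-u'|+|\pa(u-u')|)$ on $\Omega_N$. Hence $u=u'$ by Corollary~\ref{CorLocal}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
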